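# Sharp local energy decay for waves with long-range damping

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove sharp local decay for the damped wave equation on asymptotically Euclidean $\mathbb R^d$, $d\ge3$, when the damping is an arbitrary nonnegative symbol. The damping may decay slowly, grow polynomially, or vanish on large sets. In the overdamped range we also obtain the leading asymptotics. This answers the question of Bouclet and Royer on the necessity of their short-range assumption. We also prove the improvement they expected in odd dimensions.

## 1. Results

Let $d\ge3$ and consider
$$u_{tt}+Hu+a(x)u_t=0,\qquad H=-\operatorname{div}(G(x)\nabla),\qquad (u,u_t)|_{t=0}=(u_0,u_1).\tag{1.1}$$
Write $f\in S^k$ if $|\partial^\beta f|\le C_\beta\langle x\rangle^{k-|\beta|}$ for all $\beta$. Throughout, $G$ is real, symmetric and positive definite, $G-I\in S^{-\rho}$ with $\rho>0$, and $a\ge0$ is smooth. We assume geometric control:

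**(GC)** Every bounded trajectory of the Hamiltonian $G(x)\xi\cdot\xi$ with $\xi\neq0$ meets $\{a>0\}$.

### Previous results

Apart from [BR], the literature is described from memory.

*Short-range damping, $a\in S^{-1-\rho}$.* Bouclet and Royer [BR] proved that the local energy norm is $O(t^{-d+\epsilon})$, with a loss of one derivative that Royer later removed. Bouclet and Burq [BB] removed the $\epsilon$ when $a=0$. The strongest general result I know is that of Fahs and Royer [FR]. It gives the rates $t^{1-d}$ for $u$ and $t^{-d}$ for its first derivatives, the profile in even dimensions, and a further factor $t^{-\rho'}$, $\rho'<\min(\rho,1)$, in odd dimensions.

Other odd-dimensional improvements are due to Bony–Häfner (fast decay of the coefficients) and to Tataru, Morgan and Morgan–Wunsch ($d=3$). Guillarmou–Hassell–Sikora, Hintz and Luk–Oh obtain precise results when the coefficients have asymptotic expansions. Hintz's framework allows scale-critical terms under spectral hypotheses.

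*Damping bounded below.* For $a\asymp\langle x\rangle^{-\alpha}$ with $\alpha\le1$, energy methods give global decay rates, and diffusion phenomena when $\alpha<1$ (Matsumura, Todorova–Yordanov, Ikehata–Todorova–Yordanov, Sobajima–Wakasugi). Joly and Royer treat periodic damping that controls all rays.

Neither theory covers, for example, a long-range damping supported in a cone. The authors of [BR] write: "We do not know whether the short-range assumption on the absorption index is sharp or not."

### New results

Let $\tau:(0,\infty)\to(0,\infty)$ satisfy $\tau(r)=r$ for $r\le1$ and, for some $m\ge2$,
$$r'/r\le \tau(r')/\tau(r)\le (r'/r)^m\qquad(r\le r').\tag{1.2}$$
Our only assumption on the size of $a$ is
$$|\partial^\beta a(x)|\le C_\beta\,\tau(\langle x\rangle)\langle x\rangle^{-2-|\beta|}\quad\text{for all }\beta.\tag{1.3}$$
Every symbol satisfies this for some $\tau$. Let $L=\tau^{-1}$ be the inverse function, let $B_r=\{|x|<r\}$, and put $A(r)=\int_{B_r}a\langle x\rangle^{1-d}dx$.

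**Theorem 1.** *For each $r_0$ there is $C$ such that, for data supported in $B_{r_0}$ with $\|u_0\|_{H^1}+\|u_1\|_{L^2}\le1$, and for $t\ge1$,*
$$\|u(t)\|_{L^2(B_{r_0})}+t\|u_t(t)\|_{L^2(B_{r_0})}\le \frac{C}{t\,L(t)^{d-2}},$$
$$\|\nabla u(t)\|_{L^2(B_{r_0})}\le \frac{C}{t\,L(t)^{d-2}}\Big(\frac1{L(t)}+\frac{A(L(t))}{t}\Big).$$

No derivative is lost. For $a\in S^{-\alpha}$ the large-time rates are as follows; the last row is the known case.

| | $u$ | $(\nabla u,u_t)$ |
|---|---|---|
| $-\infty<\alpha<1$ | $t^{-(d-\alpha)/(2-\alpha)}$ | $t^{-(d+1-\alpha)/(2-\alpha)}$ |
| $\alpha=1$ | $t^{1-d}$ | $t^{-d}\log t$ |
| $\alpha>1$ | $t^{1-d}$ | $t^{-d}$ |

**Theorem 2.** *Suppose also that $\tau(r)/r\to\infty$ and that $\int_{B_r}a\ge c\,\tau(r)r^{d-2}$ for large $r$.*

*(i) There is a completely monotone function $p$, with $p(t)\asymp -tp'(t)\asymp t^{-1}L(t)^{2-d}$ for large $t$, such that for all compactly supported finite-energy data*
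$$\frac{u(t)}{p(t)}\to M,\qquad \frac{u_t(t)}{p'(t)}\to M\quad\text{in }L^2_{\rm loc},\qquad M=\int(u_1+au_0)\,dx.$$

*(ii) Suppose $G=I$, $\tau(r)=r^{2-\alpha}$ for $r\geq1$ with $\alpha<1$, and $\operatorname{supp}a\subset\{x_1\ge|x|/2,\ |x|\ge1\}$. Then for some smooth compactly supported data,*
$$\limsup_{t\to\infty}\,t^{(d+1-\alpha)/(2-\alpha)}\|\nabla u(t)\|_{L^2(B_1)}>0.$$

So the first row is sharp in every dimension. The rate $t^{-d+\epsilon}$ of [BR] holds for every $a\in S^{-1}$, of any amplitude, and fails for $a=\langle x\rangle^{-\alpha}$ whenever $\alpha<1$. By (i), such a damping imposes the diffusive rate even when it is confined to an arbitrarily thin cone.

**Theorem 3.** *If $d$ is odd, $G-I\in S^{-\rho}$ and $a\in S^{-1-\rho}$, with any $\rho>0$, then for the data of Theorem 1*
$$\|u(t)\|_{L^2(B_{r_0})}+t\|(\nabla u,u_t)(t)\|_{L^2(B_{r_0})}\le Ct^{1-d-\rho}.$$

These statements use compact cutoffs, not the polynomial weights of [BR, BB, FR]. I do not prove that the logarithm at $\alpha=1$, or the rate in Theorem 3, is optimal.

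### Method

At frequency $\lambda\to0$, rescaling turns $a$ into an absorbing potential of size up to $\lambda\tau(1/\lambda)$. Its derivatives are neither small nor dominated by the potential, so Mourre theory does not apply. We show instead that, wherever the potential varies quickly, either waves are absorbed before they arrive, or the relevant level set lies in a thin slab where waves cannot concentrate. This gives a small power gain for each commutation with the scaling field, and any such gain implies smoothness of the resolvent.

The scaling field is that of Morawetz, Klainerman and Mourre. The weight in Lemma 3.3 follows the Fefferman–Phong uncertainty principle. The slab estimate is a flat version of the Burq–Gérard–Tzvetkov restriction bound. We also use Widman's hole-filling argument.

## 2. Preliminaries

The pairing $(f,g)=\int fg$ is bilinear, and $\|\cdot\|$ is the $L^2$ norm. Fix $\chi\in C_c^\infty(B_2;[0,1])$ equal to $1$ on $B_1$. We use Hardy's inequality $\||x|^{-1}v\|\le C\|\nabla v\|$ freely. Until Section 7 we may assume $\rho\le1$.

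Let $V=\{v\in H^1:\sqrt a\,v\in L^2\}$, with norms and dual norms
$$\|v\|_\lambda^2=\int|\nabla v|^2+(\lambda^2+\lambda a)|v|^2,\qquad \|\cdot\|_\lambda^*.$$
For $P(z)=H-iza-z^2$ we have
$$-\operatorname{Im}\big(z^{-1}(P(z)v,\bar v)\big)=\operatorname{Im}z\,\big(|z|^{-2}(Hv,\bar v)+\|v\|^2\big)+\int a|v|^2.\tag{2.1}$$
By Lax–Milgram, $R(z)=P(z)^{-1}:V^*\to V$ exists for $\operatorname{Im}z>0$. It is holomorphic and symmetric for the bilinear pairing. Cauchy's estimates give
$$\|z^k\partial_z^kR(z)f\|_{|z|}\le C_k(|z|/\operatorname{Im}z)^{k+1}\|f\|^*_{|z|}.\tag{2.2}$$
Commutators with cutoffs will be estimated using
$$([H,\psi]v,\phi)=\int G\nabla\psi\cdot(v\nabla\phi-\phi\nabla v).\tag{2.3}$$

Besides textbook facts, we use two published results.

**(E1)** [BR, Theorems 1.2 and 1.5 with $n=0$, letting $\operatorname{Im}z\to0$.] If $0\le a_0\in C_c^\infty$ satisfies (GC) and $\lambda_0>0$, then for $\lambda\ge\lambda_0$ and compactly supported $v\in H^2$,
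$$\|\langle x\rangle^{-3/4}(\lambda|v|+|\nabla v|)\|\le C\|\langle x\rangle^{3/4}(H-i\lambda a_0-\lambda^2)v\|.$$
Bounded trajectories lie in a fixed ball, since $|x|^2$ is strictly convex along the flow for large $|x|$. We can therefore take $a_0=\chi(x/r)a$ with $r$ large and fixed.

**(E2)** [GW] The Dirichlet Green function $\Gamma_r$ of $H$ on $B_r$ satisfies $0\le\Gamma_r(x,x')\le C|x-x'|^{2-d}$, and $\Gamma_r\ge cr^{2-d}$ on $B_{r/2}\times B_{r/2}$, uniformly in $r$.

## 3. The resolvent in the presence of a strong absorber

Put $b=\max(1,\lambda)$ and $\Lambda=\lambda\tau(1/\lambda)\ge1$. Note that $\Lambda=1$ for $\lambda\ge1$.

**Proposition 3.1.** *Fix $k\ge0$, $\epsilon>0$ and $C_0$. If $\operatorname{Im}z>0$, $\lambda=|z|$, and $f,g\in V^*$ are supported in $\{|x|\le C_0b/\lambda\}$, then*
$$|z^k\partial_z^k(R(z)f,g)|\le Cb^{k+1}\Lambda^\epsilon\|f\|_\lambda^*\|g\|_\lambda^*.$$

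By complex conjugation and (2.2), we may assume $z=\lambda(1+i\mu)$ with $0<\mu\le1$. Here we have redefined $\lambda=\operatorname{Re}z$, which only changes constants. In the variable $y=\lambda x$, the operator $\lambda^{-2}P(\lambda\zeta)$ becomes
$$Q(\zeta)=H_\lambda-i\zeta W-\zeta^2,\qquad H_\lambda=-\operatorname{div}G_\lambda\nabla,$$
where $G_\lambda(y)=G(y/\lambda)$ and $W(y)=\lambda^{-1}a(y/\lambda)$. The norm becomes a multiple of $\|v\|_V=(\|v\|_{H^1}^2+\int W|v|^2)^{1/2}$.

Write $[y]=(\lambda^2+|y|^2)^{1/2}$ and $|\nabla^jW|=\max_{|\beta|=j}|\partial^\beta W|$. By (1.2) and (1.3),
$$|\nabla^jW|\le C_j\Lambda b\,(1+[y]/b)^m[y]^{-2-j}.\tag{3.1}$$

### 3.1 Quasimodes do not concentrate

**Lemma 3.2.** *There are $\lambda_0,c_0\in(0,1)$ with the following property. Let $0<\eta\le1$, $\|v\|_{H^1}\le1$ and $\|(H_\lambda-1)v\|_{H^{-1}}\le\eta/b$. If $\lambda\ge\lambda_0$, assume also $\|Wv\|\le\eta/b$. Then*
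$$\|v\|_{H^1(B_{rb})}\le Cr\eta^{c_0}\qquad(r\ge1).$$

*Proof.* Put $v'=2(H_\lambda+1)^{-1}v\in H^2$ and $g=(H_\lambda-1)v'$. Then $\|v-v'\|_{H^1}+\|g\|\le C\eta/b$, so it suffices to estimate $v'$.

*Small $\lambda$.* Here $b=1$. Let $I(r)=\|v'\|^2_{H^1(B_r)}$. Multiply the equation by $\chi(y/r)(y\cdot\nabla\bar v'+\frac{d-1}2\bar v')$, integrate, and take real parts. This gives
$$\int_{B_r}(G_\lambda-y\cdot\nabla G_\lambda)\nabla v'\cdot\nabla\bar v'+|v'|^2\le C(I(2r)-I(r))+Cr\eta.$$
The matrix on the left is bounded, and is at least $\frac12I$ outside $B_{C_1\lambda}$ for some fixed $C_1$. Hence
$$I(r)\le C(I(2r)-I(r))+C\|\nabla v'\|^2_{L^2(B_{C_1\lambda})}+Cr\eta.\tag{3.2}$$

On a small ball $B_\theta$ write $v'=v_1+v_2$, where $v_1\in H_0^1(B_\theta)$ and $H_\lambda v_1=v'+g$. Then $\|\nabla v_1\|\le C\theta(I(1)^{1/2}+\eta)$. Since $H_\lambda v_2=0$, Caccioppoli's inequality and hole filling give
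$$\|\nabla v_2\|_{L^2(B_{C_1\lambda})}\le C(\lambda/\theta)^c\|\nabla v_2\|_{L^2(B_\theta)}.$$
Choose $\theta$ and then $\lambda_0$ small. For $\lambda\le\lambda_0$ the middle term on the right of (3.2) is at most $\frac12I(1)+C\eta$. Thus $I(r)\le qI(2r)+Cr\eta$ with $q<1$. Iteration gives $I(r)\le Cq^n+C2^nr\eta$, and we take $2^n\asymp\eta^{-1/2}$.

*The case $\lambda\ge\lambda_0$.* Let $W_0=\lambda^{-1}a_0(y/\lambda)$ and $\phi=\chi(\eta y/b)v'$. Since $W_0\le\min(W,C)$, we have $\|(H_\lambda-iW_0-1)\phi\|\le C\eta/b$. Rescaling (E1) gives
$$\|\langle y/\lambda\rangle^{-3/4}(|\phi|+|\nabla\phi|)\|\le C\lambda\,\eta^{-3/4}\,\eta/b\le C\eta^{1/4}.$$
This proves the claim for $r\le1/\eta$. For larger $r$ it is trivial. ∎

This is the only use of (GC). For $\lambda<\lambda_0$, all constants in this section depend only on symbol bounds and ellipticity.

### 3.2 Parameters and a coercive estimate

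Fix $K\ge1$. Set $\nu=1/(m+2)$ and $\sigma=c_0\nu/3$. Choose an integer $N$ with
$$\sigma(N-m)\ge K+4,\qquad N\ge2(K+2m+1),$$
and set
$$s'=\frac{\sigma\rho}{6\cdot20^N},\qquad s''=\frac{s'}{12(N+2)20^N},\qquad\delta=\frac{s''}{2N}.$$
Write $\mu=h/b$. Until the last step of the proof we assume
$$0<h\le h_0:=\min(h_1,\Lambda^{-1/K}),\qquad|\zeta-1-i\mu|\le\mu/2,$$
where $h_1$ is a sufficiently small constant. Constants may depend on $K$, but not on $\lambda,h,\zeta$.

Define
$$\ell(y)=\min(1,h^\sigma[y]),\qquad J=\frac{h^2}b+\sum_{j=0}^N\ell^{2+j}|\nabla^jW|,\qquad\omega=\min(1,J).$$
Since $\ell/[y]\le\min(h^\sigma,2/(b+[y]))$, estimate (3.1) gives
$$\ell^{2+j}|\nabla^jW|\le Cb^{-1}h^{\sigma(j-m)-K}\le h^3/b\qquad(j=N,N+1).\tag{3.3}$$
Together with $|\nabla\ell|\le1$ and Hardy's inequality, this yields
$$|\nabla J|\le CJ/\ell,\qquad|\nabla\omega|\le C\omega/\ell,\qquad\|v/\ell\|\le Ch^{-\sigma}\|v\|_{H^1}.\tag{3.4}$$
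We equip $V$ with the norm
$$\|v\|_Y^2=\int(\mu+\omega)|\nabla v|^2+(\mu+\omega\ell^{-2}+W)|v|^2,$$
which satisfies $\|v\|_Y\ge\mu^{1/2}\|v\|_V$.

**Lemma 3.3.** *For $v\in V$, we have $\|v\|_Y\le C\|Qv\|_{Y^*}$.*

*Proof.* Put $\mathcal N=\|Qv\|_{Y^*}\|v\|_Y$. By (2.1),
$$\mu\|v\|_{H^1}^2+\int W|v|^2\le C\mathcal N.\tag{3.5}$$
By (3.4), multiplication by $\omega$ is uniformly bounded on $Y$. Taking the real part of $(Qv,\omega\bar v)$ therefore gives
$$\int\omega|\nabla v|^2\le C\int\omega\ell^{-2}|v|^2+C\mathcal N.\tag{3.6}$$

Let $B=B(y,\theta\ell(y))$ with $0<\theta\le\frac12$. On $B$, each of $\ell,J,\omega$ is comparable to its value at $y$. Let $q=\ell(y)^2W+h^2/b$, and let $\pi$ be the Taylor polynomial of degree $N$ of $\ell(y)^2W$ at $y$. Because $W\ge0$, (3.3) gives $q\asymp|\pi|+h^2/b$ on $B$.

Denote means over $B$ by a subscript. Equivalence of norms on polynomials gives
$$\sup_Bq\le Cq_B,\qquad q_B\ge c\theta^NJ(y),$$
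with $c,C$ independent of $\theta$. Moreover
$$|v_B|^2\int_Bq\le2\int_Bq|v|^2+2\sup_Bq\int_B|v-v_B|^2.$$
By Poincaré's inequality,
$$\int_B|v|^2\le C\theta^2\ell(y)^2\int_B|\nabla v|^2+\frac{C_\theta}{J(y)}\int_Bq|v|^2.$$
Multiply by $\omega(y)\ell(y)^{-2}$ and sum over a Besicovitch cover:
$$\int\omega\ell^{-2}|v|^2\le C\theta^2\int\omega|\nabla v|^2+C_\theta\int\Big(W+\frac{h^2}{b\ell^2}\Big)|v|^2.$$
The last integral is at most $C\mathcal N$, by (3.4) and (3.5). For small $\theta$, combining this with (3.6) gives $\|v\|_Y^2\le C\mathcal N$. ∎

### 3.3 A gain near the origin

Put $r_*=bh^{-2\sigma}$.

**Lemma 3.4.** *For $v\in V$, we have $\|v\|_{H^1(B_{3r_*})}\le Ch^\sigma\mu^{-1/2}\|Qv\|_{Y^*}$.*

*Proof.* Normalize $\|Qv\|_{Y^*}=\mu^{1/2}$. Then $\|v\|_Y\le C\mu^{1/2}$ and $\|v\|_{H^1}\le C$. For the cutoffs $\psi$ chosen below, (2.3) gives
$$|((H_\lambda-1)(\psi v),\phi)|\le C\mu^{1/2}\|\psi\phi\|_Y+C\int|\nabla\psi|\big(|v||\nabla\phi|+|\nabla v||\phi|\big).\tag{3.7}$$

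If $\lambda<\lambda_0$, take $\psi=1-\omega$. Where $\psi\ne0$ we have $W\le\ell^{-2}$, so $\|\psi\phi\|_Y\le Ch^{-\sigma}\|\phi\|_{H^1}$. By (3.4), the right side of (3.7) is at most $Ch^{1/2-\sigma}\|\phi\|_{H^1}\le Ch^\nu\|\phi\|_{H^1}$. Also $\|v-\psi v\|_{H^1}\le C\|v\|_Y\le Ch^{1/2}$.

If $\lambda\ge\lambda_0$, take $\psi=\chi(h^\nu y/b)$, which equals $1$ on $B_{3r_*}$. Now $\Lambda\le C$ and $[y]\ge\lambda_0b$. By (3.1), all the weights in the $Y$ norm are at most $Cb^{-1}h^{-m\nu}$ on $\operatorname{supp}\psi$. Since $(1-m\nu)/2=\nu$, we get
$$\|(H_\lambda-1)(\psi v)\|_{H^{-1}}+\|W\psi v\|\le Ch^\nu/b.$$

In both cases, apply Lemma 3.2 to a constant multiple of $\psi v$, with $\eta=h^\nu$ and $r=3h^{-2\sigma}$. ∎

### 3.4 The exterior region

Let $\Omega=\{|y|\ge r_*\}$ and $\varrho=|y|/b$. For $|y|\ge r_*/2$ we have
$$\ell=1,\qquad|y|^j|\nabla^j(G_\lambda-I)|\le C_jh^{2\sigma\rho},\qquad|y|^j|\nabla^jW|\le C_j\mu h^{-K-1}\varrho^m.\tag{3.8}$$

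The next lemma finds a ball on which some derivative of $W$ is almost constant. For $s\in\{s',s''\}$ put
$$s_j=20^js,\qquad D_j=h^{-6s_j}\le h^{-\sigma\rho}\qquad(0\le j\le N).$$

**Lemma 3.5.** *Let $y_0\in\Omega$ and $\mu\le w\le1$. Suppose $|\nabla^jW(y_0)|\ge wh^{s_j}$ for some $j\le N$, and take the largest such $j$. Then on $B(y_0,2D_j)$,*
$$|\nabla^{j+1}W|\le Cwh^{20s_j},\qquad\omega\ge\tfrac12wh^{s_j}.$$

*Proof.* The ball lies in $\{|y|\ge r_*/2\}$. There (3.3) gives $|\nabla^NW|<wh^{s_N}$, so $j<N$. Taylor's formula and the maximality of $j$ give
$$|\nabla^{j+1}W|\le C\sum_{l=j+1}^Nwh^{s_l}D_j^{\,l-j-1}\le Cwh^{20s_j}.$$
Thus $|\nabla^jW|$ varies by at most $Cwh^{14s_j}$ on the ball, and stays above $\frac12wh^{s_j}$. ∎

Split $\Omega$ into
$$\Omega_1=\{y\in\Omega:\ J\le h^{s'/2},\ \varrho\le h^{-1-\delta}\},\qquad\Omega_2=\Omega\setminus\Omega_1.$$
On $\Omega_1$, the derivatives of $W$ are small perturbations of $Q$, although they need not be small pointwise relative to $W$.

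**Lemma 3.6.** *For $v,\phi\in V$ and $1\le l\le N$,*
$$\int_{\Omega_1}|\nabla^lW||v||\phi|\le Ch^{s''}\|Qv\|_{Y^*}\|\phi\|_Y.$$

*Proof.* Take $s=s''$. Let $Z\subset\Omega_1$ be the set where $|\nabla^lW|\ge h^s(\mu+J)$. On $\Omega_1$ we have $|\nabla^lW|\le J=\omega$. Lemma 3.3 handles the integral over $\Omega_1\setminus Z$. By Cauchy–Schwarz, it remains to prove
$$\int_Z(\mu+J)|v|^2\le Ch^{2s}\|Qv\|_{Y^*}^2.\tag{3.9}$$

Partition $Z$ into sets $Z_{w,j}$. Here $w\in\{\mu,2\mu,4\mu,\dots\}$ is determined by $w\le\mu+J<2w$, and $j$ is the index of Lemma 3.5. Note that $j\ge l\ge1$ and $w\le2h^{s'/2}$. By (3.8) there are $O(\log(1/h))$ such sets.

Fix one, and write $D=D_j$. Cover it by balls $B=B(y_B,D)$ with $D$-separated centers in $Z_{w,j}$. The doubled balls $2B$ have bounded overlap. The choice of $s''$ gives $wD^{N+2}\le2$. By Taylor's formula, $W\le CwD^N\le CD^{-2}$ on $2B$.

*The set $Z_{w,j}\cap B$ lies in a slab of width $Ch^{-s_j}$.* Indeed, some derivative $F$ of $W$ of order $j-1$ has a gradient of length at least $wh^{s_j}$ at $y_B$. By Lemma 3.5, $F$ differs on $B$ from its affine Taylor polynomial by at most $Cwh^{20s_j}D^2\le w$. On the other hand, $|F|\le2w$ on $Z_{w,j}$. This proves the claim.

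Next, in any orthonormal coordinates,
$$\sup_{y_1}\|\varphi(y_1,\cdot)\|^2_{L^2(\mathbb R^{d-1})}\le CD^{-1/2}\big(\|\varphi\|_{H^1}^2+D^2\|(\Delta+1)\varphi\|_{H^{-1}}^2\big).\tag{3.10}$$
This follows from Plancherel and Cauchy–Schwarz, because uniformly in $(\xi_2,\dots,\xi_d)$
$$\int_{\mathbb R}\frac{d\xi_1}{\langle\xi\rangle^2+D^2(|\xi|^2-1)^2\langle\xi\rangle^{-2}}\le CD^{-1/2}.$$

Let $\chi_B=\chi((y-y_B)/D)$. On $2B$, each of $\nabla\chi_B$, $G_\lambda-I$, $W$ and $\zeta^2-1$ is $O(D^{-1})$. Hence
$$\|(\Delta+1)(\chi_Bv)\|_{H^{-1}}\le CD^{-1}\|v\|_{H^1(2B)}+\|\chi_BQv\|_{H^{-1}}.$$
Integrating (3.10) across the slab gives
$$w\int_{Z_{w,j}\cap B}|v|^2\le Ch^{-s_j}D^{-1/2}\big(w\|v\|^2_{H^1(2B)}+wD^2\|\chi_BQv\|_{H^{-1}}^2\big).$$

We now sum over $B$. By Lemma 3.5, $\sum_Bw\|v\|_{H^1(2B)}^2\le Ch^{-s_j}\|v\|_Y^2$. The weights of $Y$ are bounded on the balls $2B$, so $\|\sum\chi_B\phi_B\|_Y^2\le C\sum\|\phi_B\|_{H^1}^2$. By duality, $\sum\|\chi_BQv\|^2_{H^{-1}}\le C\|Qv\|_{Y^*}^2$. Since $wD^2\le2$ and $D^{-1/2}=h^{3s_j}$,
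$$w\int_{Z_{w,j}}|v|^2\le Ch^{s_j}\|Qv\|_{Y^*}^2.$$
As $s_j\ge20s$, summing over $w$ and $j$ proves (3.9). ∎

Waves emitted near the origin are negligible on $\Omega_2$.

**Lemma 3.7.** *Let $f$ be independent of $\zeta$ and supported in $\{|y|\le C_0b\}$, with $\|f\|_{Y^*}\le1$. Put $u=Q(\zeta)^{-1}f$. Then at $\zeta=1+i\mu$, for all $n,j,\beta$,*
$$\|\varrho^n\partial_\zeta^j\partial_y^\beta u\|_{L^2(\Omega_2)}\le C_{n,j,\beta}\,\mu^{-j-1/2}.$$

*Proof.* Each $y_0\in\Omega_2$ is the center of a ball $B$ of radius $D$ such that $2B\subset\{|y|\ge r_*/2\}$ and, for some $w_0$,
$$\mu+\omega\ge w_0\ \text{ on }2B,\qquad w_0D\ge c\,\varrho(y_0)^{\delta/2}.$$
If $\varrho(y_0)>h^{-1-\delta}$, take $D=|y_0|/4$ and $w_0=\mu$. Otherwise $J(y_0)>h^{s'/2}$, so Lemma 3.5 applies with $w=1$ and $s=s'$. In that case take $D=D_j$ and $w_0=h^{s_j}/2$. A subfamily of these balls covers $\Omega_2$, and its doubles have bounded overlap.

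We have $Qu=0$ on $2B$. For a cutoff $\psi$ at scale $D$ supported in $2B$, Lemma 3.3 and (2.3) give
$$\|\psi u\|_{H^1}\le C(w_0D)^{-1}\|u\|_{H^1(\operatorname{supp}\psi)}.$$
Using nested cutoffs, we get $\|u\|_{H^1(\frac32B)}\le C_n\varrho(y_0)^{-n}\|u\|_{H^1(2B)}$ for every $n$.

On $\Omega$, $h^{-1}$ is bounded by a fixed power of $\varrho$. By (3.8), interior elliptic regularity on unit balls therefore costs only a power of $\varrho$ depending on $\beta$. Summing over the cover gives
$$\|\varrho^n\partial^\beta u\|_{L^2(\Omega_2)}\le C\|u\|_{H^1}\le C\mu^{-1/2}.$$
This holds throughout the disc $|\zeta-1-i\mu|\le\mu/2$, so Cauchy's estimates finish the proof. ∎

### 3.5 Commuting with the scaling field

Keep $h$ fixed, and put
$$X=(1-\chi(y/r_*))\,y\cdot\nabla,\qquad T=\zeta\partial_\zeta-X,\qquad\Theta=\mu^{-1}h^\delta\ge b.$$
For $u$ as in Lemma 3.7, we claim that at $\zeta=1+i\mu$
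$$\|T^ju\|_Y\le C\|QT^ju\|_{Y^*}\le C_j\Theta^j\qquad(j\ge0).\tag{3.11}$$
Here $T^ju\in V$, since $u$ is smooth on $\operatorname{supp}X$ and decays rapidly by Lemma 3.7.

For an operator $\mathcal A$ let $\mathcal L\mathcal A=[T,\mathcal A]-2\mathcal A$. Since $Tf=0$, applying $(T-2)^j$ to $Qu=f$ gives
$$QT^ju=(-2)^jf-\sum_{l=1}^j\binom jl(\mathcal L^lQ)\,T^{j-l}u.\tag{3.12}$$
We have $\mathcal L(\zeta^2)=0$, so there are two terms to estimate.

*The metric term.* On $B_{r_*}$ we have $\mathcal L^lH_\lambda=(-2)^lH_\lambda$. For $|y|\ge r_*/2$, it is a second-order operator whose coefficients are bounded with all derivatives. For $|y|\ge2r_*$ we have $\mathcal L\Delta=0$, so there these bounds are $O(h^{2\sigma\rho})$ by (3.8). Lemmas 3.3 and 3.4 give
$$\|(\mathcal L^lH_\lambda)v\|_{Y^*}\le C\mu^{-1/2}\big(\|v\|_{H^1(B_{3r_*})}+h^{2\sigma\rho}\|v\|_{H^1}\big)\le C\Theta\|Qv\|_{Y^*}.$$

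*The damping term.* We have
$$\mathcal L^l(\zeta W)=(-1)^l\zeta\,(1+X)^lW=(-1)^l\zeta\,(W+W_l),$$
where $W_l$ is supported in $\Omega$ and $|W_l|\le C\sum_{n=1}^l|y|^n|\nabla^nW|$. Clearly $\|Wv\|_{Y^*}\le\|v\|_Y$.

On $\Omega_1$ we have $|y|\le\mu^{-1}h^{-\delta}$. For $l\le N$, Lemma 3.6 and $s''=2N\delta$ give
$$\|1_{\Omega_1}W_lv\|_{Y^*}\le C\mu^{-l}h^{s''-l\delta}\|Qv\|_{Y^*}\le C\Theta^l\|Qv\|_{Y^*}.$$
For $l>N$ the same final bound holds, since (3.8) gives $|W_l|\le C\mu h^{-K-2m-1}\le C\mu\Theta^l$ on $\Omega_1$.

On $\Omega_2$, both $\mu^{-1}$ and $|y|$ are at most $b$ times a power of $\varrho$, and $|W_l|$ is at most $C\mu$ times a power of $\varrho$. Lemma 3.7 gives
$$\|1_{\Omega_2}W_lT^nu\|_{Y^*}\le\mu^{-1/2}\|W_lT^nu\|_{L^2(\Omega_2)}\le Cb^n\le C\Theta^n.$$
Inserting these estimates in (3.12) proves (3.11) by induction.

### 3.6 End of the proof of Proposition 3.1

Let $f,g$ be supported in $\{|y|\le C_0b\}$, with $\|f\|_{V^*},\|g\|_{V^*}\le1$. Their $Y^*$ norms are at most $\mu^{-1/2}$, and $T=\zeta\partial_\zeta$ near $\operatorname{supp}g$. Set
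$$\Psi(h)=b^{-1}(Q(1+ih/b)^{-1}f,g).$$
By (3.11), the following holds with $n=1$:
$$|\Psi^{(j)}(h)|\le C_jh^{-n-j+\delta j}\qquad(j\ge0,\ 0<h\le h_0).\tag{3.13}$$

For any $n\ge0$, (3.13) implies
$$|\Psi^{(k)}(h)|\le Ch_0^{-n-k}\qquad(0<h\le h_0).\tag{3.14}$$
To see this, expand $\Psi^{(k)}$ about $h_0$, with integral remainder involving $\Psi^{(j)}$, where $\delta j\ge n+k+1$. Each polynomial term is $O(h_0^{-n-k})$. The remainder is at most $C\int_0^{h_0}s^{j-k-1}s^{-n-j+\delta j}\,ds\le C$.

For $h\ge h_0$, the bound $|\Psi^{(k)}|\le Ch_0^{-1-k}$ follows from (2.2). Finally, $h_0^{-1-k}\le C\Lambda^{(k+1)/K}$, and we choose $K\ge(k+1)/\epsilon$. ∎

## 4. The sharp low-frequency estimate

Fix $r_0\ge1$. Let $f,g\in H^{-1}$ be supported in $\bar B_{r_0}$, with norms at most $1$. Set
$$\kappa(r)=\begin{cases}r^{-1}+A(r)/\tau(r)&\text{if }(g,1)=0,\\ 1&\text{otherwise,}\end{cases}\qquad\Phi(t)=L(t)^{2-d}\kappa(L(t)).$$
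In the first case $\kappa(r)\le C(1+\log r)/r$ for $r\geq1$. In both cases,
$$t^{d-1}\Phi(t)\ \text{ is nondecreasing and at least }1\text{ for }t\ge1,\tag{4.1}$$
because $t/L(t)$ and $\tau(r)\kappa(r)$ are nondecreasing.

**Proposition 4.1.** *For $k\ge d$, $\operatorname{Im}z>0$ and $|z|\le1$,*
$$|\partial_z^k(R(z)f,g)|\le C_k|z|^{-k}\Phi(1/|z|).$$

*Proof.* By Proposition 3.1 we only need to consider small $|z|$. All radii $r$ below have the form $2^jr_1$, with $j\ge0$ and $r_1=16r_0$.

**Step 1: Dirichlet resolvents.** Let $U=iza+z^2$, and let $c_1$ be a small constant. If $|z|\le c_1/\tau(r)$, then
$$|U|\le Cc_1r^{-1}\langle x\rangle^{-1}\quad\text{on }B_r.\tag{4.2}$$
Hardy's inequality then gives
$$|(P(z)v,\bar v)|\ge c\|\nabla v\|^2\qquad(v\in H_0^1(B_r)).\tag{4.3}$$
Estimate (4.3) also holds when $|z|\le c_1/r$ and $|\arg(-iz)|\le3\pi/4$. In that sector $|(Hv,\bar v)-iz\int a|v|^2|\ge c(Hv,\bar v)$, and the term $z^2$ is absorbed by Poincaré's inequality.

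In both regions the Dirichlet resolvent $R_r(z)$ on $B_r$ is holomorphic, and uniformly bounded for the norm $\|\nabla v\|$ and its dual. Put
$$\chi_r=\chi(4x/r),\qquad\mathcal K_r=[H,\chi_r]R_r,\qquad|v|_r^2=\int_{r/4\le|x|\le r/2}|\nabla v|^2+\frac{|v|^2}{|x|^2}.$$
By (2.3), $|(\mathcal K_rf,\phi)|\le C|R_rf|_r|\phi|_r$. Since $P\chi_rR_rf=f+\mathcal K_rf$, we have, for $R'=R$ or $R'=R_{r'}$ with $r'\ge r$,
$$R'f=\chi_rR_rf-R'\mathcal K_rf.\tag{4.4}$$
Using this for both $f$ and $g$, together with symmetry,
$$((R'-R_r)f,g)=-(\mathcal K_rf,\chi_rR_rg)+(\mathcal K_rf,R'\mathcal K_rg).\tag{4.5}$$

**Step 2: the perturbative region.** We show that for $|z|\le c_1/\tau(r)$,
$$|R_rf|_r\le Cr^{1-d/2},\qquad|R_rg|_r\le Cr^{1-d/2}\kappa(r).\tag{4.6}$$

First we need a large-scale Lipschitz estimate. Suppose $Hw=0$ in $B_s$, with $s\ge2$. Let $w'$ be the Euclidean harmonic function with the same boundary values. The interior gradient bound for $w'$ and $2\rho<d$ give
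$$\|\nabla(w-w')\|_{L^2(B_s)}\le C\|(G-I)\nabla w'\|_{L^2(B_s)}\le Cs^{-\rho}\|\nabla w\|_{L^2(B_s)}.$$
Let $e(s)$ be the root mean square of $|\nabla w|$ on $B_s$. Subharmonicity of $|\nabla w'|^2$ and Dirichlet's principle give $e(s/2)\le(1+Cs^{-\rho})e(s)$. The product of these factors over dyadic scales is bounded.

Apply this to $w=\Gamma_r(x,\cdot)$, using (E2) and Caccioppoli's inequality on $B_{|x|/2}$. For $|x|\ge8r_0$ we obtain
$$|\Gamma_rg(x)|\le C|x|^{2-d},\qquad\text{and}\qquad|\Gamma_rg(x)|\le C|x|^{1-d}\ \text{ if }(g,1)=0.$$
The energy estimate gives $\|\Gamma_rg\|_{L^2(B_{8r_0})}\le C$. Consequently
$$r^{-2}\|\Gamma_rg\|_{L^1}+\|U\Gamma_rg\|_{L^1}\le C\kappa(r).$$

Now $v=R_rg$ satisfies $v=\Gamma_rg+\Gamma_rUv$. By (4.2) and (E2), $\|U\Gamma_r\|_{L^1\to L^1}\le\frac12$ and $\|\Gamma_r\|_{L^1\to L^1}\le Cr^2$. Hence $\|Uv\|_{L^1}\le C\kappa(r)$ and $\|v\|_{L^1}\le Cr^2\kappa(r)$.

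On $\{r/8<|x|<r\}$ we have $Hv=Uv$ with $|U|\le Cr^{-2}$. Rescaled interior estimates give $|v|_r\le Cr^{-1-d/2}\|v\|_{L^1}$. The same argument applies to $f$, which proves (4.6).

**Step 3: summing over scales.** Fix $z_0$ with $\operatorname{Im}z_0>0$ and $\lambda=|z_0|$ small, and write $L=L(1/\lambda)$. Let $r_-$ be the largest radius with $\tau(r_-)\le c_1/(2\lambda)$, and $r_+$ the largest with $r_+\le c_1/(2\lambda)$. Then $r_-\le r_+$, $r_-\asymp L$ and $r_+\asymp1/\lambda$. Write
$$(Rf,g)=(R_{r_1}f,g)+\sum_{r_1\le r\le r_+}\Delta_r,$$
where $\Delta_r=((R_{2r}-R_r)f,g)$ for $r<r_+$, and $\Delta_{r_+}=((R-R_{r_+})f,g)$. The first term has bounded derivatives. By (4.1), it suffices to prove that for some $\gamma>0$
$$|\partial_z^k\Delta_r(z_0)|\le C\lambda^{-k}\Phi(1/\lambda)\min\{r/L,(L/r)^\gamma\}.\tag{4.7}$$

If $r<r_-$, then (4.5) and (4.6) bound $\Delta_r$ by $C\Phi(\tau(r))$ on the disc $|z|\le c_1/\tau(2r)$. By Cauchy's estimates,
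$$|\partial_z^k\Delta_r(z)|\le C\tau(r)^k\Phi(\tau(r))\qquad\text{for }|z|\le c_1/(2\tau(2r)).\tag{4.8}$$
Now (4.7) follows from (4.1) and $\lambda\tau(r)\le r/L$.

Let $r_-\le r\le r_+$ and $|z-z_0|\le\lambda/2$, so that (4.3) holds. Extend $v=R_rg$ by zero, and put
$$I(s)=\int_{|x|\ge s}|\nabla v|^2+|v|^2/|x|^2.$$
By (4.4) and (4.6) at radius $r_-$, we have $I(r_-/4)\le Cr_-^{2-d}\kappa(r_-)^2$. For $s\ge r_-/4$, apply (4.3) and Hardy's inequality to $(1-\chi(x/s))v$. This gives $I(2s)\le C(I(s)-I(2s))$. Hence, for some $\gamma>0$,
$$|R_rg|_r\le CL^{1-d/2}\kappa(L)(L/r)^\gamma,\qquad|R_rf|_r\le CL^{1-d/2}(L/r)^\gamma.$$
For $r<r_+$, (4.5) and Cauchy's estimates now give (4.7), even with exponent $2\gamma$.

For $r=r_+$, use Leibniz's rule in (4.5), and Proposition 3.1 for the derivatives falling on $R$. This costs an additional factor $\Lambda^\epsilon$. But
$$\Lambda=\frac{\tau(1/\lambda)}{\tau(L)}\le(\lambda L)^{-m}\le C(r_+/L)^m.$$
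Choosing $\epsilon=\gamma/m$ proves (4.7). ∎

## 5. Proof of Theorem 1

For compactly supported data, finite propagation speed gives well-posedness of (1.1) even when $a$ is unbounded. Let $E(t)f$ be the solution with data $(0,f)$, extended by zero to $t<0$. With $\hat v(z)=\int e^{izt}v(t)\,dt$, its transform is $R(z)f$.

Let $\psi(t)$ be smooth, equal to $0$ for $t\le\frac14$ and to $1$ for $t\ge\frac12$. Then
$$\psi u=E*F,\qquad F=2\psi'u_t+(\psi''+a\psi')u.$$
Here $\|F\|_{L^2_{t,x}}\le C$, and $F$ is supported in $[\frac14,\frac12]\times B$ for a fixed ball $B$, which we may enlarge.

Fix $k\ge d+2$. Choose $\vartheta\in C_c^\infty((0,1))$ with $\hat\vartheta(z)=1+O(z^{k+1})$, and put $E_\vartheta=E*\vartheta$. Then
$$\psi u=E_\vartheta*F+v,\qquad\hat v=(1-\hat\vartheta)R\hat F.$$

*The term $v$.* For $0<\operatorname{Im}z\le1$, Proposition 3.1 bounds
$$\|\partial_z^jR\|_{L^2(B)\to H^1(B)}+|z|\,\|\partial_z^jR\|_{L^2(B)\to L^2(B)}$$
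by $C$ when $|z|\ge1$, and by $C|z|^{-j-1}$ when $|z|\le1$. For up to $k$ derivatives, the factor $1-\hat\vartheta$ cancels this singularity. Plancherel's theorem, with $\operatorname{Im}z\downarrow0$, gives
$$\|t^k(v,\nabla v,v_t)\|_{L^2(\mathbb R_+\times B)}\le C.$$
For $t\ge2$, $v$ solves the homogeneous equation. Average the local energy inequality over initial times in $[t-1,t]$. This gives $\|(v,\nabla v,v_t)(t)\|_{L^2(B_{r_0})}\le Ct^{-k}$ for $t\geq3$, which is smaller than all the claimed rates.

*The main term.* Take $f\in L^2(B)$ and $g$ as in Section 4. For $j=0,1$,
$$(it)^k\partial_t^j(E_\vartheta(t)f,g)=\frac1{2\pi}\int_{\operatorname{Im}z=1/t}e^{-izt}\,\partial_z^k\big[(-iz)^j\hat\vartheta(z)(R(z)f,g)\big]\,dz.\tag{5.1}$$
The part $|z|\ge1$ is $O(1)$, since $\hat\vartheta$ decays rapidly. So are the terms in which a derivative falls on $\hat\vartheta$. By Proposition 4.1 and (4.1), the rest is at most
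$$Ct^{d-1}\Phi(t)\int_{\operatorname{Im}z=1/t}|z|^{d-1+j-k}\,|dz|\le Ct^{k-1-j}\Phi(t).$$
Therefore
$$|\partial_t^j(E_\vartheta(t)f,g)|\le Ct^{-1-j}\Phi(t)\|f\|.\tag{5.2}$$
Take $g\in L^2$ to estimate $u$ and $u_t$. Take $g=\operatorname{div}\mathbf g$ with $\mathbf g\in L^2(B_{r_0})$ to estimate $\nabla u$; then $(g,1)=0$. Convolving with $F$ proves the theorem for $t\ge3$. Bounded times are covered by the energy estimate. ∎

## 6. Proof of Theorem 2

Fix a radial $f_0\in C_c^\infty(B_1)$ with $f_0\ge0$ and $\int f_0=1$.

**The parabolic model.** Give $\dot H^1$ the inner product $\langle v,w\rangle_H=\int G\nabla v\cdot\nabla\bar w$. Let $S\ge0$ be the self-adjoint operator associated with the closed form $\int a|v|^2$. Then $R^{\rm p}(z)=(1-izS)^{-1}H^{-1}$ inverts $H-iza$, and
$$\|\partial_z^kR^{\rm p}(z)\|_{\dot H^{-1}\to\dot H^1}\le C|z|^{-k}\qquad(\operatorname{Im}z>0).$$
For real $g\in C_c^\infty$, the spectral theorem gives a finite signed measure $\mathfrak m_g$ on $[0,\infty)$ such that
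$$(R^{\rm p}(z)f_0,g)=\int\frac{d\mathfrak m_g(s)}{1-izs}=\mathfrak m_g(\{0\})+\hat p_g(z),$$
where
$$p_g(t)=\int_{s>0}s^{-1}e^{-t/s}\,d\mathfrak m_g(s)\qquad(t>0).$$
Put $p=p_{f_0}$. Since $\mathfrak m_{f_0}\ge0$, this function is completely monotone.

**Comparison.** The decomposition and the bounds (4.7) hold for $R^{\rm p}$, with the same proof. More generally, for $r<r_+$ the bounds on $\Delta_r$ hold for $H-iza-\xi z^2$, holomorphically in $\xi\in\mathbb C$, as long as $|\xi z^2|\le c_1^2/(2r)^2$.

Restrict $r/L$ to a fixed compact subset of $(0,\infty)$. Because $\lambda L=L/\tau(L)\to0$, such radii satisfy $r<r_+$ for small $\lambda$. On the discs used in Step 3 we have $|z|\le C\lambda$, so all $|\xi|\le c(\lambda L)^{-2}$ are allowed. By Schwarz's lemma, the values of $\partial_z^k\Delta_r(z_0)$ at $\xi=1$ and $\xi=0$ differ by at most $C(\lambda L)^2\lambda^{-k}\Phi(1/\lambda)$.

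By (4.7), the remaining radii contribute an arbitrarily small multiple of $\lambda^{-k}\Phi(1/\lambda)$ once the compact set is large. Hence, for $k\ge d$,
$$\partial_z^k((R-R^{\rm p})f_0,g)=o\big(|z|^{-k}\Phi(1/|z|)\big)\qquad(z\to0).$$
Inverting as in (5.1) gives
$$\partial_t^j\big[(E_\vartheta(t)f_0,g)-p_g(t)\big]=o(t^{-1-j}\Phi(t))\qquad(j=0,1).\tag{6.1}$$
By (5.2) and complete monotonicity, $|p^{(j)}(t)|\le C_jt^{-1-j}L(t)^{2-d}$ for all $j$ and large $t$.

**The lower bound.** Let $R_r^{\rm p}$, $\mathfrak m^r$ and $p^r$ be the analogues of $R^{\rm p}$, $\mathfrak m_{f_0}$ and $p$ for the Dirichlet problem on $B_r$. By Hardy's inequality, $\mathfrak m^r$ is supported in $[0,C\tau(r)]$. For $k\in\{d,d+1\}$ and large $r$,
$$\int s^k\,d\mathfrak m^r=((\Gamma_ra)^k\Gamma_rf_0,f_0)\asymp\tau(r)^kr^{2-d}.$$
The upper bound follows by summing the parabolic version of (4.8) at $z=0$. For the lower bound, restrict all integrations to $B_{r/2}$, then use (E2) and the hypothesis on $\int_{B_{r/2}}a$.

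The interval $[0,\theta\tau(r)]$ contributes at most $C\theta\tau(r)^{d+1}r^{2-d}$ to the moment of order $d+1$. So for a small fixed $\theta$,
$$\mathfrak m^r\big([\theta\tau(r),C\tau(r)]\big)\ge cr^{2-d}.$$
When $\tau(r)\asymp t$, it follows that
$$p^r(t)\ge ct^{-1}r^{2-d},\qquad\int_t^\infty p^r\ge cr^{2-d}.\tag{6.2}$$

For $\eta>0$ put
$$v_k=(-\partial_\eta)^kR^{\rm p}(i\eta)f_0=k!\,(R^{\rm p}(i\eta)a)^kR^{\rm p}(i\eta)f_0,$$
and define $v_k^r$ in the same way on $B_r$. The weak maximum principle gives $v_k\ge v_k^r\ge0$ for every $k$. The Post–Widder formula recovers a continuous function $q$, integrable or bounded, from its Laplace transform $\tilde q$:
$$q(t)=\lim_{k\to\infty}\frac{(k/t)^{k+1}}{k!}\,\big((-\partial_\eta)^k\tilde q\big)(k/t).$$
It yields $p\ge p^r$. Thus $p(t)\asymp t^{-1}L(t)^{2-d}$. By convexity, for a large fixed $n$,
$$-p'(t)\ge\frac{p(t)-p(nt)}{nt}\ge c\,\frac{p(t)}t.$$

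**Proof of (i).** The quantity $\int(u_t+au)\,dx$ is conserved, so $\iint F=M$. In $(E_\vartheta(t-s)F(s),g)$, replace $F(s)$ by $(F(s),1)f_0$ and $g\in L^2(B_{r_0})$ by $(g,1)f_0$. Each error term has a mean-zero argument. By symmetry and (5.2), the errors are $o(p(t))$ and their time derivatives are $o(|p'(t)|)$, uniformly for $\|g\|\le1$. Now apply (6.1), together with $p^{(j)}(t-s)=p^{(j)}(t)(1+O(1/t))$ for $j=0,1$ and bounded $s$.

**Proof of (ii).** Take data $(0,f_0)$ and $g=-\partial_1f_0$. Then $\Phi(t)\asymp L(t)^{1-d}$. On $\operatorname{supp}a$,
$$H^{-1}g=c_dx_1|x|^{-d}\ge cr^{-1}\Gamma_rf_0,$$
where $\Gamma_rf_0$ is extended by zero. Approximating $H^{-1}g$ in $\dot H^1$ by cutoffs and using Fatou's lemma,
$$\langle Sv_k,H^{-1}g\rangle_H\ge\int av_k\,H^{-1}g\ge\frac cr\int av_k^r\,\Gamma_rf_0.$$
The left side is $(-\partial_\eta)^k$ of the Laplace transform of $t\mapsto\int_t^\infty p_g$. The last integral is the same quantity for $p^r$. Post–Widder inversion and (6.2), with $r\asymp L(t)$, give
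$$\int_t^\infty p_g\ge cL(t)^{1-d}.$$
If $\|\nabla u(t)\|_{L^2(B_1)}$ were $o(t^{-1}L(t)^{1-d})$, then so would be $(E_\vartheta(t)f_0,g)$, and by (6.1) so would be $p_g(t)$. This contradicts the last inequality. ∎

## 7. Proof of Theorem 3

Now $\rho>0$ is arbitrary, $\tau(r)=r$, and $A$ is bounded. We may take $\kappa(r)=1/r$ when $(g,1)=0$. It suffices to prove that, for $k\ge d+\rho$ and small $z$,
$$|\partial_z^k(R(z)f,g)|\le C|z|^{d-2+\rho-k}\kappa(1/|z|).\tag{7.1}$$
Section 5, with $k\ge d+\rho+2$, then gives the additional factor $t^{-\rho}$.

Let $P^{[r]}$ be the operator obtained by multiplying $G-I$ and $a$ by $\chi(x/r)$, and let $R^{[r]}$ be its resolvent. These operators satisfy the symbol bounds and ellipticity uniformly in $r$. They equal $P$ on $B_r$, so (4.4) and (4.5) hold with $R'=R^{[r]}$ and $R'=R^{[2r]}$.

**Scales below $1/|z|$.** Let $Z_r\subset\dot H^{-1}$ consist of the distributions supported in $\bar B_{4r}$. Give $H^1(B_{4r})$ the norm $(\int|\nabla v|^2+|v|^2/|x|^2)^{1/2}$.

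Because $d$ is odd, the resolvent $R^{\rm f}$ of $P^{\rm f}=-\Delta-z^2$ extends to an entire family $Z_r\to H^1(B_{4r})$. By scaling, it is uniformly bounded for $|z|\le1/r$. Hence
$$\mathcal A_r(z)=I+(P^{[r]}-P^{\rm f})R^{\rm f}$$
is holomorphic and uniformly bounded on $Z_r$ in that disc. At $z=0$ it has the uniformly bounded inverse
$$I-(P^{[r]}(0)-P^{\rm f}(0))\,P^{[r]}(0)^{-1}.$$
So $R^{[r]}=R^{\rm f}\mathcal A_r^{-1}$ extends, with uniform bounds, to a disc $|z|\le c/r$.

The coefficients of $P^{[2r]}-P^{[r]}$ are supported in $\{r\le|x|\le4r\}$. As a form in the above norm, this difference is $O(r^{-\rho})$. Decreasing $c$ if necessary, (4.4) and (4.6) give, on $|z|\le c/r$,
$$|((R^{[2r]}-R^{[r]})f,g)|=|((P^{[2r]}-P^{[r]})R^{[r]}f,R^{[2r]}g)|\le Cr^{2-d-\rho}\kappa(r).$$
Apply Cauchy's estimates and sum over dyadic radii. This proves (7.1) with $R$ replaced by $R^{[r]}$, where $r$ is the largest radius with $r\le c/(2|z|)$.

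**The remainder.** For this $r$, (4.5) gives
$$((R-R^{[r]})f,g)=(\mathcal K_rf,(R-R^{[r]})\mathcal K_rg).$$
By (4.6) and Leibniz's rule, it remains to prove Proposition 3.1 for $R-R^{[r]}$, at small $\lambda$, with an additional factor $\lambda^\rho$. Here $b=\Lambda=1$.

In the rescaled variables, the resolvent identity expresses a matrix element of this difference as
$$\Xi(\zeta)=-\int\big(G'\nabla u\cdot\nabla v-i\zeta W'uv\big)\,dy.$$
Here $u$ and $v$ solve the two rescaled equations with normalized sources supported in $\{|y|\le C_0\}$. The coefficient differences $G',W'$ are supported in $\{|y|\ge c\}$, and $\lambda^{-\rho}G'$ and $\lambda^{-\rho}W'$ are bounded in $S^0$. Estimate (3.11) applies to both $u$ and $v$, with the same $T$ and $\delta$, because (GC) is not needed for small $\lambda$.

Apply $\zeta\partial_\zeta$ to $\Xi$, write it as $T+X$ on $u$ and $v$, and integrate the two $X$ terms by parts. This changes $G'$ and $W'$ into coefficients with the same bounds. Repeating the operation, $(\zeta\partial_\zeta)^j\Xi$ is a sum of such forms in $T^lu$ and $T^nv$, with $l+n\le j$. By (3.11),
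$$|\Xi^{(j)}(1+ih)|\le C_j\lambda^\rho h^{-2-j+\delta j}\qquad(0<h\le h_1).$$
Now (3.14), with $n=2$, gives $|\Xi^{(k)}(1+ih)|\le C_k\lambda^\rho$. Away from the real axis the same bound follows from (2.2). This proves (7.1). ∎

## References

[BB] J.-M. Bouclet and N. Burq, *Sharp resolvent and time-decay estimates for dispersive equations on asymptotically Euclidean backgrounds*, Duke Math. J. 170 (2021).

[BR] J.-M. Bouclet and J. Royer, *Local energy decay for the damped wave equation*, J. Funct. Anal. 266 (2014).

[FR] R. Fahs and J. Royer, *Local decay and asymptotic profile for the damped wave equation in the asymptotically Euclidean setting*, arXiv preprint (2025).

[GW] M. Grüter and K.-O. Widman, *The Green function for uniformly elliptic equations*, Manuscripta Math. 37 (1982). The symmetric case goes back to Littman, Stampacchia and Weinberger (1963).
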